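\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\textup{d}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\bbar}{\begin{pmatrix}}
\newcommand{\ebar}{\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic singularities of timelike CMC surfaces]
{Generic Singularities of Timelike Constant Mean Curvature Surfaces: A Short Proof}
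\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brander and Svensson proved that the generic singularities of a timelike
constant mean curvature surface in Lorentz-Minkowski $3$-space, along a
non-characteristic singular curve, are cuspidal edges, swallowtails and
cuspidal cross caps. They also determined the type from the Cauchy data on the
curve. We give a short proof, based on the fact that the mean curvature equation
reduces to the linear wave equation at singular points. The classification needs
no analysis of the big cell boundary, and it holds for any smooth prescribed
mean curvature. Existence and uniqueness for the singular geometric Cauchy
problem follow from one Birkhoff factorization of untwisted loops.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Singularities of constant mean curvature (CMC) surfaces in Lorentz-Minkowski
space $\LL^3$ have been approached in two ways. The first starts from a formula
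of Weierstrass or Kenmotsu type, and applies the general recognition criteria of
\cite{krsuy,fsuy} to it. This was done for spacelike maximal surfaces in
\cite{uy,fsuy}, and for spacelike CMC surfaces by Umeda \cite{umeda}. Timelike
minimal surfaces were treated by Takahashi \cite{takahashi}, whose results are
presented in \cite{akamine}. Bardhan, Dhochak and Kumar \cite{bdk} restated
these results in terms of the singular Bj\"orling data of \cite{kksy}. Recently,
Akamine and Kiyohara \cite{ak} obtained criteria for timelike minimal surfaces in
the Heisenberg group, which share their Gauss maps with timelike CMC surfaces in
$\LL^3$.

\medskip\noindent
The second approach uses loop groups. Brander \cite{brander} applied it to
spacelike CMC surfaces, and Brander and Svensson \cite{bs14} to timelike ones,
starting from the d'Alembert representation of Dorfmeister, Inoguchi and Toda
\cite{dit}. Here the frame of the surface blows up along the singular curve. The
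classification in \cite{bs14} is therefore reached in several stages. Loops near
the big cell boundary are refactorized, the potentials are put into a normal
form, the derivative of the normal is computed as a limit, and uniqueness for a
Cauchy problem is proved by a gauge argument. We know of no other proof of this
classification. The one given here needs none of these stages.

\subsection{Results of this article}
Let $x,y$ be null coordinates, and put
\[
u=\tfrac12(x-y),\qquad v=\tfrac12(x+y),\qquad
\ell(\theta)=-e_0+\cos\theta\, e_1+\sin\theta\, e_2 .
\]
The main theorem of \cite{bs14} concerns a generalized timelike CMC surface $f$
near a non-degenerate singular point, where the singular curve is not tangent to
a coordinate line. One can arrange that the point is the origin, that the curve
is $\Delta=\{u=0\}$, and that
\begin{equation}\label{data}
f_v=s(v)\,\ell(\theta(v)),\qquad f_u=t(v)\,\ell(\theta(v))
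\qquad\text{along }\Delta .
\end{equation}
Non-degeneracy means that $s(0)\neq\pm t(0)$ and $\theta'(0)\neq0$. All such data
occur, and they determine $f$ through an explicit potential. The singularity is a
\[
\begin{array}{lcl}
\text{cuspidal edge} &\Longleftrightarrow& s(0)\neq0,\ \ t(0)\neq0,\\
\text{swallowtail} &\Longleftrightarrow& s(0)=0,\ \ s'(0)\neq0,\ \ t(0)\neq0,\\
\text{cuspidal cross cap} &\Longleftrightarrow& t(0)=0,\ \ t'(0)\neq0,\ \ s(0)\neq0.
\end{array}
\]
These statements are Proposition 6.5 and Theorems 6.7 and 6.8 in the arXiv
version of \cite{bs14}. We prove them for smooth data, as Theorems
\ref{mainthm} and \ref{cauchythm} below.

\medskip\noindent
In Section \ref{background} we check that a generalized CMC surface satisfies
$f_{xy}=\frac H2[f_x,f_y]$. The right hand side vanishes at singular points. If we
write $f_x=a\,\ell(\alpha)$ and $f_y=b\,\ell(\beta)$, this gives
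$\dd\alpha=\theta'\dd x$ and $\dd\beta=\theta'\dd y$ along $\Delta$. The
classification is read off from these two identities in Section \ref{generic},
with no use of loop groups or of the Cauchy problem. The Cauchy problem is solved
in Section \ref{cauchy}. Apart from elementary facts about ordinary differential
equations, we quote only the Birkhoff decomposition and the general recognition
criteria, both of which are also quoted in \cite{bs14}.

\medskip\noindent
Several ingredients are borrowed. For minimal surfaces, the angles $\alpha$ and
$\beta$ are the Weierstrass functions of Milnor \cite{milnor}. Obtaining the
normal by factoring $f_x\times f_y$ is the method of \cite{uy,takahashi}, and
Takahashi's computation is the closest precedent for Section \ref{generic}. The
flat connection \eqref{lax} is that of the principal chiral field
\cite{pohlmeyer}, normalized as in \cite{uhlenbeck}, and Lemma \ref{dalembert} is
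a form of Krichever's d'Alembert formula \cite{krichever}. Untwisted loops are
common in the Euclidean theory; see for example \cite{traizet}. Using a single
curve of loops for both variables in a Cauchy problem is an idea from
\cite{bs13,bs14}. Our contribution is to observe that the minimal surface
computation survives on the singular set when $H\neq0$, and that untwisting
absorbs the small cell on which these singularities occur.

\medskip\noindent
\textbf{Notation:} We identify $\LL^3$ with $\mathfrak{sl}(2,\R)$, with
$\ip{X}{Y}=\frac12\trace(XY)$ and orthonormal basis
\[
e_0=\bbar0&-1\\1&0\ebar,\qquad e_1=\bbar0&1\\1&0\ebar,\qquad
e_2=\bbar-1&0\\0&1\ebar .
\]
The symbols $\times$, $\det$ and $\|\cdot\|$ refer to the Euclidean structure
for which this is a positive orthonormal basis. The $E_{ij}$ are the matrix
units, so that $\ell(0)=2E_{12}$. Every non-zero null vector has the form
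$a\,\ell(\theta)$, with $a\neq0$ and $\theta$ unique modulo $2\pi$. For a Fourier
series in $\mu$, we write $O(\mu^k)$ if it has no powers below $\mu^k$, and
$O_\infty(\mu^k)$ if it has none above. The constant $H$ is non-zero.

\section{Background material}\label{background}
\noindent
We shall work with smooth solutions $f(x,y)\in\LL^3$ of the system
\begin{equation}\label{cmc}
\ip{f_x}{f_x}=\ip{f_y}{f_y}=0,\qquad f_{xy}=\frac H2\,[f_x,f_y].
\end{equation}
Where $f$ is immersed, this says that $x,y$ are null coordinates and that the
mean curvature is $H$ for the unit normal $[f_x,f_y]/(2\ip{f_x}{f_y})$. In this
section we relate \eqref{cmc} to the loop group definition in \cite{bs14}.

\subsection{Loop groups}
Let $\Lambda$ be the group of smooth loops in $\SL(2,\C)$, with parameter
$\mu\in\mathbb S^1$, whose Fourier coefficients are real. Let $\Lambda^+$ and
$\Lambda^-$ be the subgroups of loops that are $O(1)$ and $O_\infty(1)$
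respectively.

\begin{theorem}[Birkhoff decomposition, {\cite[Section 8.1]{ps}}]\label{birkhoff}
The set $\Lambda^-\Lambda^+$ is open in $\Lambda$. Each of its elements has a
unique factorization $g_-g_+$ with $g_\pm\in\Lambda^\pm$ and $g_-(\infty)=I$, and
the factors depend smoothly on the element.
\end{theorem}

\noindent
The statement in \cite{ps} is for complex loops. The factors of a real loop are
real, by uniqueness.

\subsection{The d'Alembert formula}
For any smooth map $f(x,y)$ into $\LL^3$, set
\begin{equation}\label{lax}
\Omega_f=\frac H2\left((\mu-1)f_x\,\dd x+(1-\mu^{-1})f_y\,\dd y\right).
\end{equation}
Since $(\mu-1)(1-\mu^{-1})=\mu-2+\mu^{-1}$, we have
\begin{equation}\label{flat}
\dd\Omega_f+\Omega_f\wedge\Omega_f
=\frac H2(2-\mu-\mu^{-1})\Big(f_{xy}-\frac H2[f_x,f_y]\Big)\dd x\wedge\dd y .
\end{equation}

\begin{lemma}\label{dalembert}
Let $X(x)$ and $Y(y)$ be smooth curves in $\Lambda$ with
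\[
X^{-1}X'=\mu A(x)+O_\infty(1),\qquad Y^{-1}Y'=\mu^{-1}B(y)+O(1),
\]
where $A$ and $B$ are null. On the open set where $X^{-1}Y=g_-g_+$ with
$g_\pm\in\Lambda^\pm$, put
\[
\Psi=Xg_-=Yg_+^{-1},\qquad
f=\frac2H\,(\partial_\mu\Psi)\Psi^{-1}\Big|_{\mu=1}.
\]
Then $f$ is a well defined smooth solution of \eqref{cmc}. If the factors are
chosen so that $\Psi|_{\mu=1}=I$, then
\begin{equation}\label{fxfy}
f_x=\frac2H\Ad_{g_-(\infty)^{-1}}A,\qquad f_y=-\frac2H\Ad_{g_+(0)}B .
\end{equation}
\end{lemma}

\begin{proof}
Changing the factorization multiplies $\Psi$ on the right by a matrix independent
of $\mu$, and this does not change $f$. So we may take $\Psi$ smooth, with
$\Psi|_{\mu=1}=I$. The two expressions for $\Psi$ give
\[
\Psi^{-1}\Psi_x=-(g_+)_x\,g_+^{-1}=\Ad_{g_-^{-1}}(X^{-1}X')+g_-^{-1}(g_-)_x .
\]
This is both $O(1)$ and $O_\infty(\mu)$, and it vanishes at $\mu=1$. Hence it
equals $(\mu-1)\Ad_{g_-(\infty)^{-1}}A$. In the same way
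$\Psi^{-1}\Psi_y=(\mu^{-1}-1)\Ad_{g_+(0)}B$. Differentiating in $\mu$ at $\mu=1$
gives \eqref{fxfy}. Thus $f_x$ and $f_y$ are null, and
$\Omega_f=\Psi^{-1}\dd\Psi$ is flat. Now apply \eqref{flat}.
\end{proof}

\subsection{Generalized timelike CMC surfaces}
The definition in \cite{bs14} uses twisted loops. Let $\G$ be the group of smooth
loops in $\SL(2,\C)$, with parameter $\lambda$ and real Fourier coefficients, whose
diagonal entries are even and whose off-diagonal entries are odd. Define
$\G^\pm$ as above. The \emph{big cell} and the relevant \emph{small cell} are
\[
\B=\G^-\G^+,\qquad \PP=\G^-\omega_1\G^+,\qquad
\omega_1=\bbar0&\lambda\\-\lambda^{-1}&0\ebar .
\]
A \emph{potential pair} is specified by smooth curves $\hat X(x)$, $\hat Y(y)$ in
$\G$ with $\hat X^{-1}\hat X'=O_\infty(\lambda)$ and
$\hat Y^{-1}\hat Y'=O(\lambda^{-1})$. Let $p(x)$ be the coefficient of
$\lambda E_{21}$ in the first expression, and $q(y)$ that of
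$\lambda^{-1}E_{12}$ in the second. The pair is \emph{semi-regular} if $p(x)$ and
$q(y)$ have only simple zeros and never vanish together. Where
$\hat X^{-1}\hat Y=\hat H_-\hat H_+\in\B$, the Sym formula defines
\begin{equation}\label{sym}
f=\frac1{2H}\Big(2\lambda(\partial_\lambda\hat F)\hat F^{-1}
-\Ad_{\hat F}e_2\Big)\Big|_{\lambda=1},\qquad \hat F=\hat Y\hat H_+^{-1}.
\end{equation}

\begin{definition}[\cite{bs14}]\label{gendef}
A smooth map $f$ into $\LL^3$ is a \emph{generalized timelike CMC $H$ surface} if
locally there is a semi-regular potential pair such that $\hat X^{-1}\hat Y$
takes values in $\B\cup\PP$, lies in $\B$ on a dense open set, and gives $f$ on
that set by \eqref{sym}, up to a translation.
\end{definition}

\noindent
To \emph{untwist} a loop $\hat g\in\G$, set $D=\diag(\lambda^{1/2},\lambda^{-1/2})$
and $g(\lambda^2)=D^{-1}\hat g(\lambda)D$. This divides the $(1,2)$ entry by
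$\lambda$ and multiplies the $(2,1)$ entry by $\lambda$. It is an isomorphism
$\G\to\Lambda$, with $\mu=\lambda^2$, under which:
\begin{itemize}
\item $\G^+$ becomes the set of loops in $\Lambda^+$ that are upper triangular at
$0$, and $\G^-$ the set of loops in $\Lambda^-$ that are lower triangular at
$\infty$;
\item $\omega_1$ becomes the \emph{constant} loop $w=E_{12}-E_{21}$;
\item potential pairs become the pairs of Lemma \ref{dalembert} with
$A=pE_{21}$ and $B=qE_{12}$.
\end{itemize}
Since $2\lambda(\partial_\lambda D)D^{-1}=-e_2$, formula \eqref{sym} becomes
$\frac2H(\partial_\mu F)F^{-1}|_{\mu=1}-\frac1{2H}e_2$. Up to a translation, this
is the map of Lemma \ref{dalembert}.

\begin{proposition}\label{bridge}
\begin{enumerate}
\item Every generalized timelike CMC $H$ surface satisfies \eqref{cmc}.
\item Let $f$ be obtained by Lemma \ref{dalembert} from an untwisted semi-regular
potential pair. Then $f$ is a generalized timelike CMC $H$ surface on any open
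set in which its immersed points are dense.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Item (1):} By Lemma \ref{dalembert}, the equations hold on a dense set.
They hold everywhere by continuity.

\emph{Item (2):} Put $m=g_-(\infty)g_+(0)$. If $m_{11}\neq0$, then $m$ is a lower
times an upper triangular matrix, so $\hat X^{-1}\hat Y\in\B$. If $m_{11}=0$, then
$m$ is a lower triangular matrix times $w$, so $\hat X^{-1}\hat Y\in\PP$. In the
second case $\Ad_mE_{12}$ is a multiple of $E_{21}$, so $f_x$ and $f_y$ are
parallel by \eqref{fxfy}. Hence $\hat X^{-1}\hat Y\in\B$ at every immersed point.
\end{proof}

\section{Frontals and fronts}\label{frontals}
\noindent
A smooth map $f(x,y)$ into $\R^3$ is a \emph{frontal} if it locally has a smooth
Euclidean unit normal $n$. It is a \emph{front} if $(f,n)$ is an immersion. Write
$f_x\times f_y=\chi n$. The singular points of $f$ are the zeros of $\chi$, and
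such a point is \emph{non-degenerate} if $\dd\chi\neq0$ there. This does not
depend on the choice of $n$, because $\dd(f_x\times f_y)=n\,\dd\chi$ at a singular
point.

\medskip\noindent
Near a non-degenerate singular point, the singular set is a regular curve
$\gamma$. Along it, $\ker\dd f$ is spanned by a smooth non-vanishing vector field
$\eta$, and $f$ is a front exactly where $\dd n(\eta)\neq0$. As in \cite{fsuy}, we
say that $f$ has a \emph{cuspidal edge}, \emph{swallowtail} or \emph{cuspidal
cross cap} if local diffeomorphisms of the source and target carry its germ to
that of
\[
(x,y^2,y^3),\qquad (3x^4+x^2y,\ 4x^3+2xy,\ y),\qquad (x,y^2,xy^3),
\]
respectively, at the origin.

\begin{theorem}[{\cite[Proposition 1.3]{krsuy}, \cite[Corollary 1.5]{fsuy}}]
\label{criteria}
Let $\gamma(0)$ be a non-degenerate singular point of a frontal $f$. Along
$\gamma$, set
\[
\kappa=\det(\gamma',\eta),\qquad
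\tau=\det\big((f\circ\gamma)',\,\dd n(\eta),\,n\big).
\]
Then, at $\gamma(0)$, the map $f$ has
\begin{enumerate}
\item a cuspidal edge if and only if it is a front there and $\kappa(0)\neq0$;
\item a swallowtail if and only if it is a front there, $\kappa(0)=0$ and
$\kappa'(0)\neq0$;
\item a cuspidal cross cap if and only if $\kappa(0)\neq0$, $\tau(0)=0$ and
$\tau'(0)\neq0$.
\end{enumerate}
\end{theorem}

\noindent
In \cite{krsuy}, being a front is a hypothesis of (1) and (2). It is also
necessary, since the first two model germs are fronts and diffeomorphisms
preserve this property.

\section{Generic singularities}\label{generic}
\noindent
A curve in the coordinate domain is \emph{non-characteristic} if it is tangent to
neither $\partial_x$ nor $\partial_y$. By Proposition \ref{bridge}, the following
theorem applies to every generalized timelike CMC surface.

\begin{theorem}\label{mainthm}
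Let $f$ be a smooth solution of \eqref{cmc}.
\begin{enumerate}
\item Let $z_0$ be a non-degenerate singular point at which the singular curve is
non-characteristic. After a change of null coordinates and a rotation of $\LL^3$,
we have $z_0=(0,0)$, and \eqref{data} holds near $z_0$ with smooth $s,t,\theta$
and $\theta(0)=0$.
\item Suppose that \eqref{data} holds. The origin is a non-degenerate singular
point if and only if $s(0)\neq\pm t(0)$ and $\theta'(0)\neq0$. In that case the
singular set near the origin is $\Delta$.
\item Suppose that \eqref{data} holds and the origin is non-degenerate. Then, at
the origin, $f$ has
\begin{enumerate}
\item a cuspidal edge if and only if $s(0)\neq0$ and $t(0)\neq0$;
\item a swallowtail if and only if $s(0)=0$, $s'(0)\neq0$ and $t(0)\neq0$;
\item a cuspidal cross cap if and only if $t(0)=0$, $t'(0)\neq0$ and $s(0)\neq0$.
\end{enumerate}
\end{enumerate}
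\end{theorem}

\begin{proof}
We use two consequences of the equation $f_{xy}=\frac H2[f_x,f_y]$.
\begin{itemize}
\item[(A)] If $f_x$ or $f_y$ vanishes at a point, then a coordinate line through
that point is singular. Indeed, on each line $x=\text{constant}$, the equation is
a homogeneous linear ordinary differential equation for $f_x$, so $f_x$ vanishes
everywhere on the line or nowhere. The same applies to $f_y$ on the lines
$y=\text{constant}$.
\item[(B)] At a singular point $f_{xy}=0$, because $f_x$ and $f_y$ are linearly
dependent.
\end{itemize}

\medskip\noindent
\emph{Item (1):} Near $z_0$, the singular set is a graph $y=h(x)$ with $h'\neq0$.
By (A), neither $f_x$ nor $f_y$ vanishes at $z_0$. The system \eqref{cmc} keeps its
form when $h(x)$ replaces $x$ as a coordinate. After this change and a shift of
the origin, the singular curve is $\Delta$ and $z_0=(0,0)$. Along $\Delta$, the
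vectors $f_x$ and $f_y$ are parallel, null and non-zero. Since $f_v=f_x+f_y$ and
$f_u=f_x-f_y$, this gives \eqref{data}. A rotation about $e_0$ makes $\theta(0)=0$.

\medskip\noindent
\emph{Item (2):} Along $\Delta$ we have
\begin{equation}\label{dataxy}
f_x=\tfrac12(s+t)\,\ell(\theta),\qquad f_y=\tfrac12(s-t)\,\ell(\theta).
\end{equation}
If $s(0)=\pm t(0)$, then by (A) the singular set contains a coordinate line
through the origin, as well as $\Delta$. So the origin is degenerate.

Suppose that $s(0)\neq\pm t(0)$. Near the origin we can write
\[
f_x=a\,\ell(\alpha),\qquad f_y=b\,\ell(\beta),
\]
with smooth functions such that $ab\neq0$. Along $\Delta$, we have
$\alpha=\beta=\theta$ and $4ab=s^2-t^2$. Put $\sigma=(\alpha+\beta)/2$ and
$\delta=(\alpha-\beta)/2$. The vector
\[
\nu=\cos\delta\,e_0+\cos\sigma\,e_1+\sin\sigma\,e_2
\]
is Euclidean orthogonal to $\ell(\alpha)$ and $\ell(\beta)$, and
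$\ell(\alpha)\times\ell(\beta)=-2\sin\delta\;\nu$. Thus $f$ is a frontal, with
\[
n=\nu/\|\nu\|,\qquad \chi=-2ab\,\|\nu\|\sin\delta,\qquad
\|\nu\|^2=1+\cos^2\delta .
\]

By (B), along $\Delta$ we have
\[
0=f_{xy}=a_y\,\ell(\theta)+a\,\alpha_y\,\ell'(\theta),
\qquad \ell'(\theta)=-\sin\theta\,e_1+\cos\theta\,e_2 .
\]
Hence $\alpha_y=0$ there, and likewise $\beta_x=0$. Differentiating
$\alpha=\beta=\theta$ along $\Delta$ now gives $\alpha_x=\beta_y=\theta'$. In other
words,
\[
\dd\sigma=\theta'\,\dd v,\qquad \dd\delta=\theta'\,\dd u\qquad\text{along }\Delta .
\]
Since $\delta=0$ on $\Delta$, it follows that, along $\Delta$,
\begin{equation}\label{key}
\dd\chi=-\frac{(s^2-t^2)\,\theta'}{\sqrt2}\,\dd u,\qquad
\dd n=\frac{\theta'}{\sqrt2}\,\ell'(\theta)\,\dd v .
\end{equation}
The first formula proves item (2).

\medskip\noindent
\emph{Item (3):} Parametrize $\Delta$ by $v$. By \eqref{data}, we may take
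$\eta=s\,\partial_u-t\,\partial_v$. Along $\Delta$ we have
$\ell(\theta)\times\ell'(\theta)=\nu=\sqrt2\,n$. So \eqref{key} gives
\[
\dd n(\eta)=-\frac{t\,\theta'}{\sqrt2}\,\ell'(\theta),\qquad
\kappa=-s,\qquad \tau=-s\,t\,\theta' ,
\]
where $\kappa$ is computed in the coordinates $(u,v)$. As $\theta'(0)\neq0$, the map
$f$ is a front at the origin if and only if $t(0)\neq0$. Statements (a), (b) and
(c) are now the three cases of Theorem \ref{criteria}.
\end{proof}

\begin{remark}
The proof is unchanged if $H$ in \eqref{cmc} is any smooth function of $(x,y)$,
which may vanish. So Theorem \ref{mainthm} holds for prescribed mean curvature. For
$H\equiv0$ it gives the criteria of \cite{bdk} for timelike minimal surfaces.
\end{remark}

\section{The singular geometric Cauchy problem}\label{cauchy}
\noindent
It remains to show that the data \eqref{data} can be prescribed freely, that they
determine the surface, and that this surface comes from the singular potential of
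\cite{bs14}.

\begin{theorem}\label{cauchythm}
Let $s,t,\theta$ be smooth functions on an open interval $J\ni0$, with
$\theta(0)=0$, and let $\Delta$ be the diagonal of $J\times J$.
\begin{enumerate}
\item There is a solution $f$ of \eqref{cmc} and \eqref{data} on a neighbourhood
of $\Delta$.
\item Any solution of \eqref{cmc} and \eqref{data} on a square
$J_1\times J_1\subset J\times J$ is a translate of $f$.
\item The map $f$ arises from the potential pair $\hat X=\hat W\omega_1^{-1}$,
$\hat Y=\hat W$, where $\hat W(0)=I$ and
\[
\hat W^{-1}\hat W'=\frac12\bbar
0&H(s+t)\lambda^3-(\theta'+2Ht)\lambda+H(t-s)\lambda^{-1}\\
\theta'\lambda^{-1}&0\ebar .
\]
If $s\neq\pm t$ and $\theta'\neq0$ throughout $J$, then near $\Delta$ the map $f$
is a generalized timelike CMC $H$ surface with singular set $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{dataxy}, the data determine the restriction of $\Omega_f$ to $\Delta$.
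Accordingly, define $Z:J\to\Lambda$ by $Z(0)=I$ and
\[
Z^{-1}Z'=\frac H4\Big((\mu-1)(s+t)+(1-\mu^{-1})(s-t)\Big)\ell(\theta).
\]
Note that $Z|_{\mu=1}=I$.

\medskip\noindent
\emph{Item (1):} Apply Lemma \ref{dalembert} with $X=Y=Z$, so that
$A=\frac H4(s+t)\ell(\theta)$ and $B=\frac H4(t-s)\ell(\theta)$. On $\Delta$ we have
$X^{-1}Y=I$. The resulting solution $f$ is therefore defined near $\Delta$, and
$g_\pm=I$ on $\Delta$. There \eqref{fxfy} reduces to \eqref{dataxy}.

\medskip\noindent
\emph{Item (2):} Let $\tilde f$ be a solution on $J_1\times J_1$. By \eqref{flat},
we can solve $\Psi^{-1}\dd\Psi=\Omega_{\tilde f}$ with $\Psi=Z$ at one point of the
diagonal. Then $\Psi=Z$ on the whole diagonal of the square, and
$\Psi|_{\mu=1}=I$. Differentiating in $\mu$ shows that $\tilde f$ is a translate of
$\frac2H\partial_\mu\Psi|_{\mu=1}$. Put
\[
g_-=Z(x)^{-1}\Psi(x,y),\qquad g_+=\Psi(x,y)^{-1}Z(y).
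\]
Both equal $I$ when $x=y$, and they satisfy
\[
(g_-)_y=\tfrac H2(1-\mu^{-1})\,g_-\tilde f_y,\qquad
(g_+)_x=-\tfrac H2(\mu-1)\,\tilde f_x\,g_+ .
\]
The coefficients of these linear equations are polynomial in $\mu^{-1}$ and $\mu$
respectively, so $g_\pm\in\Lambda^\pm$. Since $g_-g_+=Z(x)^{-1}Z(y)$, the map $\Psi$
is the one constructed in item (1). Hence $\tilde f$ is a translate of $f$.

\medskip\noindent
\emph{Item (3):} Let $R=\exp(\theta e_0/2)$, so that
$\ell(\theta)=2\Ad_RE_{12}$. Then $W=ZR$ satisfies $W(0)=I$ and
\[
W^{-1}W'=\frac{\theta'}2\,e_0
+\frac H2\Big((s+t)\mu-2t+(t-s)\mu^{-1}\Big)E_{12}.
\]
This is the untwisted form of the equation for $\hat W$. In Lemma
\ref{dalembert}, multiplying $X$ and $Y$ on the right by matrices independent of
$\mu$ does not change $f$, since these matrices can be absorbed into $g_-$ and
$g_+$. So $f$ is also obtained from $X=Ww^{-1}$ and $Y=W$, for which
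\[
A=-\tfrac H2(s+t)E_{21},\qquad B=\tfrac H2(t-s)E_{12}.
\]
This is the stated potential pair, untwisted. If $s\neq\pm t$ and $\theta'\neq0$
throughout $J$, then $A$ and $B$ never vanish, so the pair is semi-regular. By
Theorem \ref{mainthm}(2), applied at each point of $\Delta$, the singular set near
$\Delta$ is $\Delta$ itself. Proposition \ref{bridge}(2) completes the proof.
\end{proof}

\noindent
By Theorems \ref{mainthm} and \ref{cauchythm}, the non-degenerate singular germs
with non-characteristic singular curve are exactly those given by data with
$s(0)\neq\pm t(0)$ and $\theta'(0)\neq0$. Such a germ fails to be a cuspidal edge,
a swallowtail or a cuspidal cross cap only when $s$ or $t$ has a multiple zero at
the origin. These three types are therefore the generic ones, in the sense of
\cite{bs14}.

\begin{thebibliography}{99}

\bibitem{akamine} S.~Akamine, \emph{Behavior of the Gaussian curvature of timelike
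minimal surfaces with singularities}, Hokkaido Math. J. \textbf{48} (2019),
537--568. arXiv:1701.00238.

\bibitem{ak} S.~Akamine and H.~Kiyohara, \emph{Singularities on timelike minimal
surfaces in Lorentzian Heisenberg group}, arXiv:2602.15414 (2026).

\bibitem{bdk} R.~Bardhan, A.~Dhochak and P.~Kumar, \emph{Cuspidal crosscaps and
folded singularities on a maxface and a minface}, arXiv:2306.09241 (2023).

\bibitem{brander} D.~Brander, \emph{Singularities of spacelike constant mean
curvature surfaces in Lorentz-Minkowski space}, Math. Proc. Cambridge Philos. Soc.
\textbf{150} (2011), 527--556.

\bibitem{bs13} D.~Brander and M.~Svensson, \emph{The geometric Cauchy problem for
surfaces with Lorentzian harmonic Gauss maps}, J. Differential Geom. \textbf{93}
(2013), 37--66.

\bibitem{bs14} D.~Brander and M.~Svensson, \emph{Timelike constant mean curvature
surfaces with singularities}, J. Geom. Anal. \textbf{24} (2014), 1641--1672.
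arXiv:1110.4449.

\bibitem{dit} J.~Dorfmeister, J.~Inoguchi and M.~Toda, \emph{Weierstra{\ss}-type
representation of timelike surfaces with constant mean curvature}, Contemp. Math.
\textbf{308} (2002), 77--99.

\bibitem{fsuy} S.~Fujimori, K.~Saji, M.~Umehara and K.~Yamada, \emph{Singularities
of maximal surfaces}, Math. Z. \textbf{259} (2008), 827--848.

\bibitem{kksy} Y.~W.~Kim, S.-E.~Koh, H.~Shin and S.-D.~Yang, \emph{Spacelike
maximal surfaces, timelike minimal surfaces, and Bj\"orling representation
formulae}, J. Korean Math. Soc. \textbf{48} (2011), 1083--1100.

\bibitem{krsuy} M.~Kokubu, W.~Rossman, K.~Saji, M.~Umehara and K.~Yamada,
\emph{Singularities of flat fronts in hyperbolic space}, Pacific J. Math.
\textbf{221} (2005), 303--351.

\bibitem{krichever} I.~M.~Krichever, \emph{An analogue of d'Alembert's formula for
the equations of the principal chiral field and for the sine-Gordon equation},
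Dokl. Akad. Nauk SSSR \textbf{253} (1980), 288--292.

\bibitem{milnor} T.~K.~Milnor, \emph{Entire timelike minimal surfaces in
$E^{3,1}$}, Michigan Math. J. \textbf{37} (1990), 163--177.

\bibitem{pohlmeyer} K.~Pohlmeyer, \emph{Integrable Hamiltonian systems and
interactions through quadratic constraints}, Comm. Math. Phys. \textbf{46} (1976),
207--221.

\bibitem{ps} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University
Press, 1986.

\bibitem{takahashi} H.~Takahashi, \emph{Timelike minimal surfaces with
singularities in three-dimensional spacetime} (in Japanese), Master's thesis,
Osaka University, 2012.

\bibitem{traizet} M.~Traizet, \emph{Construction of constant mean curvature
$n$-noids using the DPW method}, arXiv:1709.00924 (2017).

\bibitem{uhlenbeck} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups (classical
solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989), 1--50.

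\bibitem{umeda} Y.~Umeda, \emph{Constant-mean-curvature surfaces with
singularities in Minkowski $3$-space}, Experiment. Math. \textbf{18} (2009),
311--323.

\bibitem{uy} M.~Umehara and K.~Yamada, \emph{Maximal surfaces with singularities
in Minkowski space}, Hokkaido Math. J. \textbf{35} (2006), 13--40.

\end{thebibliography}

\end{document}
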